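\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\1}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\ot}{\otimes}
\newcommand{\Uaff}{U^{\mathrm{aff}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Class $\mathcal S$ and Minahan--Nemeschansky vertex algebras]
{Chiral algebras of class $\mathcal S$ and Minahan--Nemeschansky vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

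\begin{abstract}
We show that the chiral algebras of class $\mathcal S$ attached to the rank one
Minahan--Nemeschansky theories of types $E_7$ and $E_8$ are the simple affine
vertex algebras $L_{-4}(E_7)$ and $L_{-6}(E_8)$, as predicted in physics.
For the rank two theories of types $E_6$, $E_7$ and $E_8$, we identify the
chiral algebras of class $\mathcal S$, after a $\beta\gamma$-system is split off,
with the vertex algebras proposed by Beem, Meneghelli, Peelaers and Rastelli.
\end{abstract}

\maketitle

\section{Introduction}

The chiral algebra of class $\mathcal S$ associated with $SL_N$ and a sphere with
three punctures is a vertex algebra $\bV_N$ with three commuting actions of
$\widehat{\mf{sl}}_N$ at the critical level. It was predicted in
\cite{BLLPRR,BPRR} and constructed by Arakawa \cite{A3}. Given nilpotent elements
$f_1,f_2,f_3\in\mf{sl}_N$, quantum Drinfeld--Sokolov reduction of the three actions
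produces a vertex algebra
\[
\bV(f_1,f_2,f_3)=H_{f_1}H_{f_2}H_{f_3}(\bV_N).
\]
According to \cite[Conjecture 3]{BPRR}, this is the vertex algebra of the
four-dimensional superconformal theory with punctures $f_1,f_2,f_3$.

Basic examples are the theories with exceptional symmetry found by Minahan and
Nemeschansky \cite{MN}, and their higher rank versions. Let $\g$ be a simple Lie
algebra of type $E$ with dual Coxeter number $h$. Put $l=h/6+1$ and define
$l_1,l_2$ by the table
\[
\begin{array}{c|ccc}
\g & E_6 & E_7 & E_8\\ \hline
(l_1,l_2,l) & (3,3,3) & (2,4,4) & (2,3,6)
\end{array}
\]
For $n=1,2$, let $V_{\g,n}=\bV(f_1,f_2,f_3)$, where $N=nl$ and the Jordan types are
\begin{equation}\label{eq:types}
f_1:[(N/l_1)^{l_1}],\qquad f_2:[(N/l_2)^{l_2}],\qquad
f_3:\begin{cases}[1^l]& (n=1),\\ [2^{l-1},1^2] & (n=2).\end{cases}
\end{equation}
These punctures describe the rank one theory for $n=1$ \cite{BBT}, and the rank two
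theory with a free hypermultiplet for $n=2$ \cite{GR}.

The vertex algebras of the same theories have also been predicted explicitly.
In rank one the prediction is the simple affine vertex algebra $L_{-l}(\g)$
\cite{BLLPRR}. In rank two it is a simple vertex algebra $\mathcal V^{(2)}_\g$
strongly generated by currents of $\g\oplus\mf{sl}_2$ at levels $-2l$ and
$-l-\frac12$, and by fields of weight $3/2$ forming the module $\g\ot\C^2$
\cite{BMPR}. In this paper we prove both of the resulting conjectures:
\begin{equation}\label{eq:main}
V_{\g,1}\cong L_{-l}(\g),\qquad V_{\g,2}\cong\B\ot\mathcal V^{(2)}_\g .
\end{equation}
Here $\B$ is the $\beta\gamma$-system with two generators of weight $1/2$.
We also show that the minimal Drinfeld--Sokolov reduction of $\mathcal V^{(2)}_\g$
is $\B\ot L_{-l}(\g)$. Theories of rank three or more are not treated here.

One of the six cases of \eqref{eq:main} was known. For $E_6$ in rank one all $f_i$
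vanish, and $\bV_3\cong L_{-3}(E_6)$ was proved in \cite{A3}, along with an
analogous result for $D_4$. The other five cases involve nontrivial reductions,
and to our knowledge they have rested on physical arguments and on comparisons of
characters and central charges. In \cite{BMPR} the list of strong generators is an
Ansatz, for which the Jacobi identities are solved by computer modulo null fields.
Its authors point out the difficulty of computing the BRST cohomology that defines
the algebra of class $\mathcal S$. The main problem is to exclude further
generators of arbitrarily large weight.

We avoid computing this cohomology. Instead we characterize $L_{-l}(\g)$ and
$\mathcal V^{(2)}_\g$ by conditions which, for a self-dual vertex algebra, can be
read from the leading terms of the character. In rank two we pass to the minimal
reduction. This breaks the $\g$-symmetry, but the fields of weight $3/2$ become
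currents and complete the remaining symmetry to a new copy of $\g$. The rank one
characterization applies to this copy. Since the minimal reduction kills no
nonzero ordinary module at negative level, there is no room for additional
generators. This use of the minimal reduction goes back to Arakawa and Moreau
\cite{AM}.

Section 2 collects facts on bilinear forms, Lie algebras of type $E$, affine vertex
algebras and the minimal reduction. Sections 3 and 4 contain the two
characterizations. In Section 5 we recall the character of $\bV(f_1,f_2,f_3)$ and
prove that this algebra is self-dual. The isomorphisms \eqref{eq:main} are
established in Section 6. A count of invariants in weight two is left to
Appendix A.

\section{Preliminaries}

Vertex algebras are over $\C$. A conformal vertex algebra $V=\bigoplus_mV_m$ is
graded by $m\in\frac12\Z$. Odd fields occur only in ghost systems. We say that $V$
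is of \emph{CFT type} if $V_0=\C\1$, $V_m=0$ for $m<0$, and $\dim V_m<\infty$ for
all $m$. In this case $V_1$ is a Lie algebra with the invariant form $a_{(1)}b$,
and $L_1$ vanishes on $[V_1,V_1]$.

\subsection{Invariant bilinear forms}\label{subsec:forms}
Suppose that $L_1$ is locally nilpotent on $V$. A linear function $\varepsilon$ on
$V_0/L_1V_1$, extended by zero to the other weight spaces, determines an invariant
bilinear form \cite{Li1,R}. Distinct weight spaces are orthogonal, and
\begin{equation}\label{eq:form}
(a,b)=\varepsilon\bigl(Y(e^{L_1}e^{\pi iL_0}a,1)b\bigr),\qquad a,b\in V_m .
\end{equation}
The references treat integral gradings. With $e^{\pi iL_0}$ in place of
$(-1)^{L_0}$ and the usual signs, their proofs apply to half-integral gradings and
to superalgebras. We call $V$ \emph{self-dual} if some such form is nondegenerate.
The radical of the form is an ideal, so a simple $V$ admitting $\varepsilon\ne0$ is
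self-dual. Conversely, a self-dual $V$ of CFT type is simple.

If $V$ is of CFT type, $\dim V_{1/2}=2$ and the product $a_{(0)}b$ on $V_{1/2}$ is
nonzero, then $V_{1/2}$ generates $\B$ and
\begin{equation}\label{eq:decouple}
V=\B\ot V^\circ,\qquad V^\circ_{1/2}=0,
\end{equation}
as conformal vertex algebras, where $V^\circ$ is the commutant of $\B$
\cite{GS,KW}. The space $\B_1$ consists of $\mf{sl}_2$-currents of level $-1/2$.

\subsection{Lie algebras of type $E$}
Let $\theta$ be the highest root of $\g$, with $(\theta|\theta)=2$, and let
$(e_\theta,\theta^\vee,f_\theta)$ be the corresponding $\mf{sl}_2$-triple. Write
$\g_j$ for the eigenspaces of $\ad\theta^\vee/2$. Then
$\g_0=\g^\natural\oplus\C\theta^\vee$, where $\g^\natural$ is simple with dual
Coxeter number $h-2l$. The $\g^\natural$-modules $\g_{1/2}\cong\g_{-1/2}$ are
irreducible, and under $\g^\natural\oplus\mf{sl}_2$ we have
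\begin{equation}\label{eq:min-dec}
\g\cong\g^\natural\oplus\mf{sl}_2\oplus(\g_{1/2}\ot\C^2).
\end{equation}
Let $E(\nu)$ be the irreducible $\g$-module of highest weight $\nu$, and let
$\alpha_*$ be the simple root not orthogonal to $\theta$. Then
\begin{equation}\label{eq:square}
S^2\g=\C\oplus Y\oplus E(2\theta),\qquad
\Lambda^2\g=\g\oplus E(2\theta-\alpha_*),
\end{equation}
where $Y$ is irreducible of dimension $650$, $1539$ or $3875$. The Casimir
eigenvalues on the summands of $S^2\g$ are $0$, $4(h-l)$ and $4(h+1)$.

Let $A,B,C$ be vector spaces of dimensions $l_1,l_2,l-1$. In $\Lambda^rA$ and
$\Lambda^rB$ we read $r$ modulo $l_1$ and $l_2$, respectively. Deleting the
trivalent node from the extended and from the ordinary Dynkin diagram gives the
subalgebras
\[
\mf k=\mf{sl}(A)\oplus\mf{sl}(B)\oplus\mf{sl}_l,\qquad
\mf l=\mf{sl}(A)\oplus\mf{sl}(B)\oplus\mf{gl}(C).
\]
The associated gradings of $\g$ by $\Z/l\Z$ and by $\Z$ are
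\begin{align}
\g&=\mf k\oplus\bigoplus_{r=1}^{l-1}\Lambda^rA\ot\Lambda^rB\ot\Lambda^r\C^l,
\label{eq:k-dec}\\
\g&=\mf l\oplus\bigoplus_{r=1}^{l}(M_r\oplus M_r^*),\label{eq:l-dec}
\end{align}
where $M_r=\Lambda^rA\ot\Lambda^rB\ot\Lambda^rC$ for $r<l$, and $M_l=\det C\ot C$.

\begin{lem}\label{lem:inv}
$(1)$ $\dim(S^2\g)^{\mf k}=3+\lfloor l/2\rfloor$ and
$\dim E(2\theta)^{\mf k}\ge\lfloor l/2\rfloor$.

$(2)$ $\dim(S^2\g)^{\mf l}=l+4$ and $Y^{\mf l}\ne0$.
\end{lem}

\begin{proof}
Both \eqref{eq:k-dec} and \eqref{eq:l-dec} are multiplicity free. Each self-dual
irreducible summand and each pair of dual summands contributes one invariant to
$S^2\g$. This gives the two equalities.

For $a\in\g$ let $a_r$ be its $r$-th component in \eqref{eq:k-dec}. The quadratic
forms $Q_r(a)=(a_r|a_{l-r})$, $1\le r\le l/2$, are $\mf k$-invariant. If $\alpha$ is
a root of the $r$-th summand, then $a=e_\alpha+\alpha^\vee-f_\alpha$ is conjugate to
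$e_\theta$, so $a\ot a\in E(2\theta)$. Moreover $Q_s(a)\ne0$ exactly when $s=r$.
Thus the $Q_r$ are linearly independent on $E(2\theta)$, which proves (1).

Let $u$ span the center of $\mf l$, and let $\Omega=\sum_i\ad a_i\ot\ad a^i$ for
dual bases of $\g$. The operator $\Omega$ acts on $E(2\theta)$ by $2$. If $u\ot u$
had no component in $Y$, then $(\Omega-2)(u\ot u)$ would be a multiple of the
Casimir tensor. But its component in the tensor square of the Cartan subalgebra is
$-2u\ot u$, which has rank one. Hence $Y^{\mf l}\ne0$.
\end{proof}

The next lemma recovers a Lie bracket from a character.

\begin{lem}\label{lem:Lie}
Let $\mf a$ be a finite-dimensional Lie algebra with a nondegenerate symmetric
invariant form, and let $\mf t\subset\mf a$ be an abelian subalgebra acting
semisimply. Suppose that $\mf a$ is isomorphic as a $\mf t$-module to a semisimple
Lie algebra $\mf a'$ with Cartan subalgebra $\mf t$. Then there is an isomorphism
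$\mf a\cong\mf a'$ of Lie algebras which is the identity on $\mf t$.
\end{lem}

\begin{proof}
The zero weight space is $\mf t$. For a root $\alpha$, the form pairs the lines
$\mf a_{\pm\alpha}$, so their bracket is spanned by the vector $t_\alpha\ne0$ dual
to $\alpha$. Suppose that $\alpha(t_\alpha)=0$. The trace of $t_\alpha$ on
$\bigoplus_j\mf a_{\gamma+j\alpha}$ is zero, so $\gamma(t_\alpha)=0$ for every root
$\gamma$. This is impossible, as the roots span $\mf t^*$. Hence every root vector
lies in a copy of $\mf{sl}_2$. The solvable radical is $\mf t$-stable and contains
no root vector. It therefore lies in $\mf t$ and is annihilated by all roots, so it
is zero. Thus $\mf a$ is semisimple with the same root system as $\mf a'$.
\end{proof}

\subsection{The affine vertex algebra $V^k(\g)$}
Let $V^k(\g)$ be the universal affine vertex algebra of level $k$ and $L_k(\g)$ its
simple quotient. A graded module is \emph{ordinary} if its weight spaces are
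finite-dimensional and its weights are bounded below. We have
$V^k(\g)_2\cong\g\oplus S^2\g$.

\begin{lem}\label{lem:radical}
Let $k<0$ and $k\ne-h$. The part of the maximal ideal of $V^k(\g)$ in weights at
most $2$ is contained in $Y$, and is zero unless $k=-l$. For $k<-2$, the maximal
ideal of $V^k(\mf{sl}_2)$ is zero in weights at most $2$.
\end{lem}

\begin{proof}
Since $k\ne0$, the ideal contains neither $\g$ nor $\partial\g$. Its weight two part
is annihilated by the positive modes of the currents. By the Sugawara formula, the
Casimir element acts on it by $4(k+h)$. Now compare with the eigenvalues on
$S^2\g$. For $\mf{sl}_2$ the same comparison gives $k=-2$ or $k=1$.
\end{proof}

\begin{thm}[\cite{AM}; see also \cite{AKMPP}]\label{thm:AM}
The maximal ideal of $V^{-l}(\g)$ is generated by $Y\subset V^{-l}(\g)_2$. The only
irreducible ordinary $L_{-l}(\g)$-module is $L_{-l}(\g)$.
\end{thm}

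\subsection{The minimal reduction}\label{subsec:min}
Let $k<0$ and $k\ne-h$, and let $H=H_{f_\theta}$ be the Drinfeld--Sokolov reduction
of $\widehat\g$-modules of level $k$. We use three known properties.

\smallskip
(H1) The functor $H$ is exact on ordinary modules, and $H(M)\ne0$ for every nonzero
ordinary module $M$. Indeed, by \cite{A1} it kills an irreducible highest weight
module only if the highest weight takes a nonnegative integral value on the affine
simple coroot. Here that value is $k-(\nu|\theta)<0$, with $\nu$ dominant.

\smallskip
(H2) The algebra $H(V^k(\g))$ is generated by currents of $\g^\natural$ of level
$k+l$, fields $G^u$ of weight $3/2$ for $u\in\g_{-1/2}$, and the conformal vector
$L^{\min}$ induced by the Sugawara vector. There is a nondegenerate alternating
form $\langle\ ,\ \rangle$ on $\g_{-1/2}$ such that
\begin{equation}\label{eq:GG}
G^u_{(0)}G^v-\langle u,v\rangle L^{\min}\quad\text{and}\quad G^u_{(1)}G^v
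\end{equation}
lie in the subalgebra generated by $\g^\natural$ \cite[Theorem 5.1]{KW}. We have
absorbed a nonzero multiple of $k+h$ into the form.

\smallskip
(H3) Let $V$ be of CFT type and contain currents of $\g$ at level $k$. We call the
eigenvalue of $L_0-\frac12\theta^\vee_{(0)}$ the \emph{degree}. It induces the
conformal grading of $H(V)$. Suppose that all degrees in $V$ are nonnegative. Then
Li's filtration \cite{Li2} of the BRST complex is finite in each degree, and
\[
\gr H(V)\cong\gr V/I ,
\]
where $I$ is the differential ideal generated by the equations of the Slodowy slice
\cite[Section 4]{A2}. After rescaling $e_\theta$, these equations are $e_\theta-1$,
$\theta^\vee$ and the elements of $\g_{1/2}$.

\section{A characterization of $L_{-l}(\g)$}

We record a consequence of Theorem \ref{thm:AM} in the form in which it will be
used twice.

\begin{hyp}\label{hyp:1}
$V$ is a conformal vertex algebra of CFT type, and $\varphi:V^{-l}(\g)\to V$ is a
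homomorphism preserving weights such that

$(1)$ $\varphi$ is not injective in weight $2$;

$(2)$ the image of $\varphi$ contains the conformal vector $\omega$ of $V$.
\end{hyp}

\begin{thm}\label{thm:char1}
Under Hypothesis \ref{hyp:1}, $\varphi$ is surjective and $V\cong L_{-l}(\g)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:radical} the kernel contains $Y$, so the image $U$ is
$L_{-l}(\g)$ by Theorem \ref{thm:AM}. The currents are primary of weight one both
for $\omega$ and for the Sugawara vector. The difference of these two vectors is
therefore central in $U$, and hence zero.

Suppose that $V/U\ne0$. A highest weight vector in its lowest weight space gives an
irreducible ordinary $L_{-l}(\g)$-module whose lowest Sugawara weight is positive.
This contradicts Theorem \ref{thm:AM}.
\end{proof}

\section{A characterization of $\mathcal V^{(2)}_\g$}\label{sec:char2}

We first check that the description of $\mathcal V^{(2)}_\g$ in the introduction
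determines it.

\begin{lem}\label{lem:unique}
Up to isomorphism, there is at most one simple conformal vertex algebra of CFT type
strongly generated by currents of $\g\oplus\mf{sl}_2$ at levels $-2l$ and
$-l-\frac12$ and by a copy of $\g\ot\C^2$ in weight $3/2$.
\end{lem}

\begin{proof}
The weight one space of such an algebra is semisimple, so $L_1$ vanishes on it and
the algebra is self-dual. There are no vectors of weight $1/2$, so the generators
$w$ of weight $3/2$ are killed by the positive modes of the currents. The pairing
$w_{(2)}w'$ is nonzero and invariant, and can be normalized by rescaling the $w$.

The products $w_{(1)}w'$ and $w_{(0)}w'$ lie in the affine subalgebra. Their
pairings with monomials in the currents are computed from $w_{(2)}w'$ by commuting
modes. By Lemma \ref{lem:radical} these pairings determine the products. Thus all
operator products of the generators are determined. They in turn determine the
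invariant form on the spanning monomials and the action of the generating fields on
them. Since the form is nondegenerate, the algebra is determined.
\end{proof}

Let $\eta$ be the standard Cartan element of $\mf{sl}_2$, and put
$\mf l'=\mf l\oplus\C\eta$. In characters, the monomial $q^me^\nu z^j$ records the
conformal weight $m$, the $\g$-weight $\nu$ and the eigenvalue $j$ of $\eta$. Its
degree is $m-(\nu|\theta)/2$. In the rest of this section we make the following
assumptions.

\begin{hyp}\label{hyp:2}
$(1)$ $W$ is a self-dual conformal vertex algebra of CFT type with $W_{1/2}=0$ and
$W_1=\g\oplus\mf{sl}_2$. The levels are $k=-2l$ and $-l-\frac12$.

$(2)$ The series $(1-qe^\theta)\ch W$ has finitely many terms of each degree, and
\[
(1-qe^\theta)\ch W=1+q\ch\g_{1/2}+q^{3/2}e^\theta(z+z^{-1})
+(\text{terms of degree}\ge1).
\]

$(3)$ $\dim W_2^{\mf l'}\le l+9$.
\end{hyp}

We shall prove that $W\cong\mathcal V^{(2)}_\g$. We begin by finding the expected
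generators. The first lemma uses only conditions (1) and (2). Put
$e=(e_\theta)_{(-1)}$.

\begin{lem}\label{lem:w}
The space $W_{3/2}$ contains a copy $\{w^a_\pm\mid a\in\g\}$ of $\g\ot\C^2$ on which
the invariant form is nondegenerate. The subspace of $W$ of degree at most $1/2$ is
the free $\C[e]$-module on $\1$, $w^{e_\theta}_\pm$ and a basis of $\g_{1/2}$.
\end{lem}

\begin{proof}
By (2), the subspace of $W_{3/2}$ of degree at most $1/2$ has character
$q^{3/2}e^\theta(z+z^{-1})$. Positive root vectors of $\g$ do not raise the degree,
so they kill this subspace. Hence it generates $\g\ot\C^2$. This is the whole
adjoint isotypic component of $W_{3/2}$, so the form is nondegenerate on it.

The vectors killed by a power of $e$ form an integrable $\widehat\g$-submodule of
$W$, which is zero because $k<0$. Thus $e$ is injective, and $(1-qe^\theta)\ch W$ is
the character of $W/eW$. The last assertion now follows from (2).
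\end{proof}

Let $\Uaff$ be the subalgebra generated by $W_1$, and let $U$ be the subalgebra
generated by $W_1$ and the $w^a_\pm$.

\begin{lem}\label{lem:closure}
The conformal vector of $W$ is the sum of the Sugawara vectors of $\g$ and
$\mf{sl}_2$. The algebra $U$ is strongly generated by $W_1$ and the $w^a_\pm$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:radical} we have $\Uaff_2\cong W_1\oplus S^2W_1$, and the form is
nondegenerate on this space. Write $W_2=\Uaff_2\oplus T$, where $T$ is the
orthogonal complement. The summands $W_1$, $S^2\mf{sl}_2$, $\g\ot\mf{sl}_2$ and
$S^2\g$ have $2$, $2$, $1$ and $l+4$ independent $\mf l'$-invariants, respectively.
Hence $T^{\mf l'}=0$ by (3). In particular the conformal vector lies in $\Uaff_2$.
Its difference from the total Sugawara vector commutes with the currents. This
difference is then orthogonal to $\Uaff_2$, and so it is zero.

Consider the projections to $T$ of the products $w_{(0)}w'$, where $w,w'$ belong to
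$\g\ot\C^2$. They span a quotient of $(\g\ot\g)\ot(\C^2\ot\C^2)$. Every irreducible
$\mf{sl}_2$-module occurring here has a nonzero vector killed by $\eta$. The
$\g$-modules $\C$, $\g$ and $Y$ have nonzero $\mf l$-invariants, so none of them
occurs in the quotient. A highest weight vector of $E(2\theta)$ or
$E(2\theta-\alpha_*)$ in $W_2$ has degree at most $1/2$, and so lies in $\Uaff$ by
Lemma \ref{lem:w}. By \eqref{eq:square} the quotient is zero.

Thus $w_{(j)}w'\in\Uaff$ for all $j\ge0$. The positive modes of the currents kill
the $w^a_\pm$, since $W_{1/2}=0$. The operator products of the generators therefore
close, which proves the lemma.
\end{proof}

It remains to show that $U=W$. By (H1) we may regard $H(U)$ as a subalgebra of
$H(W)$. It contains the images of the fields in (H2), and also the
$\mf{sl}_2$-currents of $W$, which commute with those fields.

\begin{lem}\label{lem:HW}
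The algebra $H(W)$ is of CFT type. The classes $\beta_\pm$ of $w^{e_\theta}_\pm$
form a basis of $H(W)_{1/2}$, and $\beta_{+(0)}\beta_-\ne0$.
\end{lem}

\begin{proof}
By (2), all degrees are nonnegative and each degree subspace of $W$ is a finitely
generated $\C[e]$-module. Hence (H3) shows that $H(W)$ has finite-dimensional
weight spaces. Together with Lemma \ref{lem:w}, it also shows that $H(W)_0$ is
spanned by $\1$ and that $H(W)_{1/2}$ is spanned by the classes of the cocycles
$w^{e_\theta}_\pm$. The vacuum is nonzero by (H1).

The vector $(w^{e_\theta}_+)_{(0)}w^{e_\theta}_-$ has weight $2$ and degree $0$, so
it equals $c\,e^2\1$ for some $c\in\C$. Applying $(f_\theta)_{(1)}$ twice to it
gives $-2(w^{f_\theta}_+)_{(2)}w^{e_\theta}_-$, which is nonzero by Lemma
\ref{lem:w}. Thus $c\ne0$. The class of $e^2\1$ is a nonzero multiple of $\1$, and
the lemma follows.
\end{proof}

Rescale so that $\beta_{+(0)}\beta_-=\1$. By \eqref{eq:decouple} we have
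\[
H(U)=\B\ot U^\circ\subset H(W)=\B\ot W^\circ .
\]
The currents of $\g^\natural$ commute with $\beta_\pm$, so they lie in $U^\circ$.
Their level is $k+l=-l$. Subtracting the currents in $\B_1$ from those of
$\mf{sl}_2$, we obtain $\mf{sl}_2$-currents in $U^\circ$, also of level $-l$. Since
$\g^\natural$ acts trivially on $\B$, we can write
\begin{equation}\label{eq:G}
G^u=\beta_+\ot P^u_--\beta_-\ot P^u_++\1\ot R^u,\qquad
P^u_\pm\in U^\circ_1,\quad R^u\in U^\circ_{3/2}.
\end{equation}
Then $P^u_\pm=G^u_{(0)}\beta_\pm$. Hence the $P^u_\pm$ span a quotient of the
irreducible $\g^\natural\oplus\mf{sl}_2$-module $\g_{-1/2}\ot\C^2$.

\begin{lem}\label{lem:newg}
The Lie algebra $U^\circ_1$ is isomorphic to $\g$, and its level is $-l$. Moreover
$R^u=0$ for all $u$.
\end{lem}

\begin{proof}
The Sugawara vector of $\g$ assigns the weight $h/(k+h)$ to $w^{e_\theta}_+$. Hence
$L^{\min}_0$ acts on $\beta_+$ by $h/(k+h)-1$. The vector $G^v_{(1)}\beta_+$ is a
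multiple of $\1$, so it is killed by $G^u_{(0)}$. The commutator formula and
\eqref{eq:GG} now give
\[
G^v_{(1)}P^u_+=[G^v_{(1)},G^u_{(0)}]\beta_+
=-\frac{k}{k+h}\langle v,u\rangle\beta_+ .
\]
On the other hand, \eqref{eq:G} and $U^\circ_{1/2}=0$ give
\[
G^v_{(1)}P^u_+=\bigl((P^v_-)_{(1)}P^u_+\bigr)\beta_+
-\bigl((P^v_+)_{(1)}P^u_+\bigr)\beta_- .
\]
Therefore the $P^u_\pm$ span a copy of $\g_{-1/2}\ot\C^2$ on which the invariant
form of $U^\circ_1$ is nondegenerate.

By (H3) and Lemma \ref{lem:closure}, $\gr H(U)$ is generated as a differential
algebra by $\beta_\pm$ in degree $1/2$, by the images of $\g^\natural$, $\mf{sl}_2$
and $w^a_\pm$ $(a\in\g_{1/2})$ in degree $1$, and by elements of larger degree.
Thus $\dim U^\circ_1\le\dim\g$, and so
\[
U^\circ_1=\g^\natural\oplus\mf{sl}_2\oplus(\g_{-1/2}\ot\C^2).
\]
The form is nondegenerate on each summand. By \eqref{eq:min-dec} and Lemma
\ref{lem:Lie} we get $U^\circ_1\cong\g$, with $\eta$ corresponding to
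$\theta^\vee$. The level is that of $\g^\natural$, namely $-l$.

Let $u\in\g_{-1/2}$ be a root vector with root $\gamma$. With respect to the new
copy of $\g$, the vector $R^u$ has weight $\gamma+\theta/2$. This weight is not
integral, as $(\gamma+\theta/2|\gamma)=3/2$. Since $U^\circ_{3/2}$ is
finite-dimensional, $R^u=0$.
\end{proof}

\begin{lem}\label{lem:Wcirc}
$W^\circ=U^\circ\cong L_{-l}(\g)$.
\end{lem}

\begin{proof}
Lemma \ref{lem:newg} gives a homomorphism $\varphi:V^{-l}(\g)\to W^\circ$ whose
image lies in $U^\circ$. We verify Hypothesis \ref{hyp:1}.

Choose linearly independent $u,v\in\g_{-1/2}$ with $\langle u,v\rangle=0$. By
\eqref{eq:G}, the component of $G^u_{(0)}G^v$ in $\1\ot W^\circ_2$ is
\[
(P^u_+)_{(-1)}P^v_--(P^u_-)_{(-1)}P^v_+ .
\]
By \eqref{eq:GG} it lies in the subalgebra generated by $\g^\natural$. No such
relation holds in $V^{-l}(\g)$, by the Poincar\'e--Birkhoff--Witt theorem. Hence
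$\varphi$ is not injective in weight $2$.

All $G^u$ belong to $\B\ot\operatorname{Im}\varphi$. Taking
$\langle u,v\rangle\ne0$ in \eqref{eq:GG}, we see that $L^{\min}$ does too. By Lemma
\ref{lem:closure}, the conformal vector of $H(W)$ is the sum of $L^{\min}$ and the
Sugawara vector of the original $\mf{sl}_2$-currents. It therefore lies in
$\B\ot\operatorname{Im}\varphi$, and so the conformal vector of $W^\circ$ lies in
$\operatorname{Im}\varphi$. Now Theorem \ref{thm:char1} applies.
\end{proof}

By Lemma \ref{lem:Wcirc} and exactness we have $H(W/U)=0$, so $W=U$ by (H1). The
algebra $W$ is simple because it is self-dual and of CFT type. With Lemmas
\ref{lem:unique} and \ref{lem:closure} we arrive at the following result.

\begin{thm}\label{thm:char2}
Under Hypothesis \ref{hyp:2}, $W$ is simple and is strongly generated by $W_1$ and
a copy of $\g\ot\C^2$ in weight $3/2$. That is, $W\cong\mathcal V^{(2)}_\g$.
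Moreover $H_{f_\theta}(W)\cong\B\ot L_{-l}(\g)$.
\end{thm}

\section{Chiral algebras of class $\mathcal S$}

In this section $N\ge3$ and $\mf s=\mf{sl}_N$, and the nilpotent elements
$f_1,f_2,f_3\in\mf s$ are arbitrary. Let $\varpi_1,\dots,\varpi_{N-1}$ be the
fundamental weights and $\rho$ their sum. For a dominant weight $\lambda$, let
$\chi_\lambda$ be the irreducible character of $SL_N$ and $\mathbb V_\lambda$ the
Weyl module of $\widehat{\mf s}$ at the critical level.

\subsection{The algebra $\bV_N$ and its reductions}
Complete a nilpotent $f\in\mf s$ to an $\mf{sl}_2$-triple with semisimple element
$2x$, and let $\mf s^f=\bigoplus_{j\ge0}\mf s^f_{-j}$ be the centralizer of $f$,
graded by $\ad x$. Let $\mathrm{KL}$ be the category of $\widehat{\mf s}$-modules of
critical level on which the action of $\mf s[[t]]$ integrates to $SL_N[[t]]$. We
use the following results.

\smallskip
(S1) The vertex algebra $\bV_N$ is simple and conformal, and it belongs to
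$\mathrm{KL}$ for each of the three actions. Its character is
$\sum_\lambda c_\lambda(q)\prod_{i=1}^3\ch\mathbb V_\lambda(q,a_i)$, where
\[
c_\lambda(q)=q^{(\lambda|\rho)}
\frac{\prod_{m\ge1}(1-q^m)^{N-1}}{\prod_{\alpha>0}(1-q^{(\lambda+\rho|\alpha)})}
\]
and the $a_i$ lie in the maximal torus \cite{A3}.

\smallskip
(S2) The functor $H_f$ is exact on $\mathrm{KL}$ \cite{A2}. For $a$ in the
reductive centralizer of the triple,
\[
\ch H_f(\mathbb V_\lambda)=Z_f(q,a)\,\chi_\lambda(aq^{-x}).
\]
Here $Z_f$ is the character of the $W$-algebra $H_f(\mathbb V_0)$, which is freely
generated by copies of $\mf s^f_{-j}$ in weight $j+1$. At the critical level, the
currents of $\mf s^f_0$ satisfy
\begin{equation}\label{eq:level}
u_{(1)}v=-\tfrac12\tr_{\mf s^f}(\ad u\ad v)\1
\end{equation}
by \cite[Theorem 2.1]{KW}.

\smallskip
(S3) Let $\mathcal D$ be the algebra of chiral differential operators on $SL_N$ at
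the critical level. It has two commuting actions of $\widehat{\mf s}$, and its
character is $\sum_\lambda\ch\mathbb V_\lambda\ch\mathbb V_{\lambda^*}$. The
equivariant $W$-algebra $\bW_f=H_f(\mathcal D)$ is simple and conformal. For
$M\in\mathrm{KL}$, the relative semi-infinite cohomology
$H^{\infty/2+\bullet}(\widehat{\mf s},\mf s,\bW_f\ot M)$ is concentrated in
cohomological degree zero and is naturally isomorphic to $H_f(M)$. This isomorphism
respects gradings and vertex algebra structures \cite[Sections 5 and 6]{A3}.

\smallskip
By linkage at the critical level \cite{KK}, every composition factor of
$\mathbb V_\lambda$ is an upward grading shift of its simple quotient. The
$\lambda$-th summand in (S1) therefore counts the composition factors of $\bV_N$
with highest weight $(\lambda,\lambda,\lambda)$. Exactness allows us to reduce the
character summand by summand, and we obtain
\begin{equation}\label{eq:char}
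\ch\bV(f_1,f_2,f_3)=\sum_\lambda c_\lambda(q)
\prod_{i=1}^3Z_{f_i}(q,a_i)\,\chi_\lambda(a_iq^{-x_i}).
\end{equation}
Choose the $x_i$ dominant. The $\lambda$-th summand begins at
$q^{\Delta(\lambda)}$, where
\[
\Delta(\lambda)=(\lambda|\rho)-\lambda(x_1+x_2+x_3).
\]
Its leading coefficient is the product of the characters of the top eigenspaces of
$x_1,x_2,x_3$ in the irreducible module of highest weight $\lambda$. Put
$\Delta_r=\Delta(\varpi_r)$. If all $\Delta_r$ are positive, then
$\bV(f_1,f_2,f_3)$ is of CFT type. The function $\Delta$ and its role in detecting
free fields and additional currents appear in \cite[Section 2.1]{GR}.

\subsection{Self-duality}
The weights of $\bW_f$ need not be bounded below. At the critical level, however,
$\bW_f$ splits into pieces which are bounded below.

\begin{lem}\label{lem:blocks}
There is a decomposition $\bW_f=\bigoplus_c\bW_f^c$ into ordinary
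$\widehat{\mf s}$-modules stable under all $L_n$, such that $\bW_f^0$ has
nonnegative weights and $(\bW_f^0)_0=\C\1$. The projection onto $\C\1$ defines an
invariant form for which the $\bW^c_f$ are mutually orthogonal and nondegenerate.
\end{lem}

\begin{proof}
Let $S_0$ be the weight preserving mode of the quadratic Segal--Sugawara vector for
the action of $\widehat{\mf s}$ on $\mathcal D$ that is not reduced. It commutes
with both actions. It is locally finite, since it preserves the finite-dimensional
$SL_N\times SL_N$-isotypic components of each weight space. On a composition factor
labelled by $\lambda$ it acts by $(\lambda|\lambda+2\rho)$.

Let $\bW^c_f$ be the generalized eigenspace of $S_0$ in $\bW_f$ with eigenvalue
$c$. By (S2), its character is the finite sum of
$Z_f\,\chi_\lambda(aq^{-x})\ch\mathbb V_{\lambda^*}$ over those $\lambda$ with
$(\lambda|\lambda+2\rho)=c$. So $\bW^c_f$ is ordinary. For $c=0$ only $\lambda=0$
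occurs. Hence $\bW^0_f$ has nonnegative weights, $(\bW^0_f)_0=\C\1$, and
$(\bW^0_f)_1$ consists of the currents of $\mf s\oplus\mf s^f_0$.

The operator $L_n$ normalizes $\widehat{\mf s}$. Its component
$\bW^c_f\to\bW^{c'}_f$ for $c\ne c'$ therefore commutes with $\widehat{\mf s}$ and
with $S_0$, and so it vanishes. In particular $L_1$ is locally nilpotent. It kills
the currents of $\mf s$. It also kills the current of any $u\in\mf s^f_0$. Indeed,
its value on this current is a linear combination of $(x|u)$ and the traces of
$\ad u$ on the eigenspaces of $\ad x$ \cite[Theorem 2.1]{KW}. These vanish because
$u$ centralizes the triple.

Thus the projection onto $\C\1$ vanishes on $L_1(\bW_f)_1$. The associated form is
nondegenerate because $\bW_f$ is simple. The operator $S_0$ is self-adjoint, so its
generalized eigenspaces are orthogonal.
\end{proof}

\begin{prop}\label{prop:selfdual}
The algebra $\bV(f_1,f_2,f_3)$ is self-dual. In particular, it is simple if all
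$\Delta_r$ are positive.
\end{prop}

\begin{proof}
By (S1), $\bV_N$ is of CFT type and $(\bV_N)_1$ has no nonzero
$\mf s^{\oplus3}$-invariants. Hence $L_1(\bV_N)_1=0$, and the simple algebra $\bV_N$
is self-dual. Let $\Lambda$ be the relative ghost system of $\mf s$, that is, the
subalgebra of the $bc$-system generated by the fields $b$ and $\partial c$. It is a
symplectic fermion algebra, so it is also self-dual and of CFT type. By (S3),
$\bV(f_1,f_2,f_3)$ is the cohomology of
\[
\mathcal C=\bigl(\bW_{f_1}\ot\bW_{f_2}\ot\bW_{f_3}\ot\bV_N\ot\Lambda^{\ot3}
\bigr)^{SL_N^3},
\]
and we give it the conformal vector induced from $\mathcal C$.

Fix the total weight and the three labels $c_1,c_2,c_3$ of Lemma \ref{lem:blocks}.
The corresponding piece of $\mathcal C$ is finite-dimensional. It is preserved by
the BRST differential $d$, which involves only currents and ghosts. The product
form is $SL_N^3$-invariant. Hence it makes these pieces mutually orthogonal and is
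nondegenerate on each of them.

The function $\varepsilon$ defining this form is supported on the piece of weight
zero with $c_1=c_2=c_3=0$. That piece is $\C\1$, so $\varepsilon\circ d=0$. Since
$d$ is a derivation commuting with $L_0$ and $L_1$, formula \eqref{eq:form} gives
$(da,b)=\pm(a,db)$ for homogeneous $a,b$. In each piece, $\ker d$ is therefore the
orthogonal complement of $\operatorname{Im}d$. The induced invariant form on the
cohomology is nondegenerate.
\end{proof}

\section{Identification of $V_{\g,1}$ and $V_{\g,2}$}

We return to the Jordan types \eqref{eq:types}. The reductive centralizers of $f_1$
and $f_2$ are $\mf{sl}(A)$ and $\mf{sl}(B)$. The top eigenspaces of $x_1$ and $x_2$
in $\Lambda^r\C^N$ are $\Lambda^rA$ and $\Lambda^rB$.

\begin{lem}\label{lem:Delta}
If $n=1$, then $\Delta_r=1$ for all $r$. If $n=2$, then $\Delta_l=1/2$, and
$\Delta_r=1$ for $r\ne l$.
\end{lem}

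\begin{proof}
Put $l_3=l$, so that $\sum_i1/l_i=1$. First take $f_3$ of type $[n^l]$. The
eigenvalues of $x_i$ in decreasing order are $(N/l_i-1)/2-\lfloor r/l_i\rfloor$ for
$0\le r<N$. With $\Delta_0=\Delta_N=0$ we get
\[
\Delta_{r+1}-\Delta_r=1-\sum_{i=1}^3\bigl(r/l_i-\lfloor r/l_i\rfloor\bigr).
\]
For each of the three triples $(l_1,l_2,l)$, this is $1$ if $r\equiv0$, is $-1$ if
$r\equiv-1\pmod l$, and is $0$ otherwise. So $\Delta_r$ is $0$ if $l$ divides $r$,
and is $1$ otherwise. This settles $n=1$.

For $n=2$, replacing $[2^l]$ by $[2^{l-1},1^2]$ changes the two middle eigenvalues
of $x_3$ from $\pm1/2$ to $0$. Only $\Delta_l$ is affected, and it increases by
$1/2$.
\end{proof}

By Proposition \ref{prop:selfdual}, the algebras $V_{\g,1}$ and $V_{\g,2}$ are
self-dual and of CFT type.

\subsection{Rank one}

\begin{thm}\label{thm:rank1}
$V_{\g,1}\cong L_{-l}(\g)$. In particular,
\[
H_{[2^2]}(\bV_4)\cong L_{-4}(E_7),\qquad
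H_{[3^2]}H_{[2^3]}(\bV_6)\cong L_{-6}(E_8).
\]
\end{thm}

\begin{proof}
Put $V=V_{\g,1}$. The three punctures provide currents of $\mf k$. In
\eqref{eq:char}, the summand $\lambda=0$ contributes $\mf k$ to $V_1$, and
$\lambda=\varpi_r$ contributes $\Lambda^rA\ot\Lambda^rB\ot\Lambda^r\C^l$. There are
no other contributions. By \eqref{eq:k-dec} and Lemma \ref{lem:Lie} we have
$V_1\cong\g$. The level is that of $\mf{sl}_l$, namely $-l$. Let
$\varphi:V^{-l}(\g)\to V$ be the resulting homomorphism.

We count the $\mf k$-invariants in $V_2$. The center of $SL_l$ acts nontrivially on
the summand $\lambda=\varpi_r$. For $\lambda=\varpi_r+\varpi_s$ only the leading
coefficient occurs in weight $2$, and it is a multiple of a nontrivial irreducible
$\mf{sl}_l$-character. So only $\lambda=0$ contributes. In weight $2$, the factor
$Z_{f_i}$ has one invariant from the quadratic Casimir of its currents. If
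$f_i\ne0$, it has one more from its generators of weight $2$, which form
$\mf{gl}_{l_i}$. The number of nonzero $f_i$ is $\lfloor l/2\rfloor-1$, and
$c_0(q)=1-q^2+\cdots$. Hence
\[
\dim V_2^{\mf k}=3+(\lfloor l/2\rfloor-1)-1=1+\lfloor l/2\rfloor .
\]
By Lemma \ref{lem:inv}(1), this is less than $\dim V^{-l}(\g)_2^{\mf k}$, so
$\varphi$ is not injective in weight $2$.

By Lemma \ref{lem:radical}, $\varphi$ is injective on $\C\oplus E(2\theta)$, which
has at least $1+\lfloor l/2\rfloor$ independent $\mf k$-invariants. Thus the image
contains $V_2^{\mf k}$, and in particular the conformal vector. Theorem
\ref{thm:char1} completes the proof.
\end{proof}

\subsection{Rank two}
Put $V=V_{\g,2}$. The eigenspace decomposition of $x_3$ is
\[
\C^{2l}=C^+\oplus F\oplus C^- ,
\]
with eigenvalues $1/2$, $0$, $-1/2$. The reductive centralizer of $f_3$ is
$GL(C)\times SL_2$, and as modules $C^\pm\cong C$ and
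$F\cong(\det C)^{-1}\ot\C^2$. The three punctures therefore provide currents of
$\mf l\oplus\mf{sl}_2$.

Only $\lambda=\varpi_l$ contributes to weight $1/2$, and it gives
$V_{1/2}=\det C\ot F=\C^2$. Self-duality and \eqref{eq:decouple} show that
$V=\B\ot W$, where $W$ is self-dual and of CFT type. We verify Hypothesis
\ref{hyp:2} for $W$.

\begin{lem}\label{lem:cond1}
$W$ satisfies Hypothesis \ref{hyp:2}$(1)$.
\end{lem}

\begin{proof}
We list the contributions to $V_1$ in \eqref{eq:char}. The summand $\lambda=0$ gives
$\mf l\oplus\mf{sl}_2$. For $r<l$, the summands $\varpi_r$ and $\varpi_{2l-r}$ give
$M_r$ and $M_r^*$. The second coefficient of the summand $\varpi_l$ gives
\[
(\Lambda^{l-1}C^+\ot C^-)\oplus(\Lambda^{l-2}C^+\ot\Lambda^2F)\cong M_l\oplus M_l^*.
\]
Finally, $2\varpi_l$ gives $S^2\C^2\cong\B_1$. By \eqref{eq:l-dec}, $W_1$ has the
character of $\g\oplus\mf{sl}_2$.

The currents of $\mf l$ commute with $\B$, so they lie in $W$. So do the
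$\mf{sl}_2$-currents, once those of $\B$ are subtracted. Lemma \ref{lem:Lie} now
gives $W_1\cong\g\oplus\mf{sl}_2$.

Up to trivial summands, $\mf s^{f_1}$ consists of $2l/l_1$ copies of the adjoint
module of $\mf{sl}(A)$. By \eqref{eq:level} the level of $\mf{sl}(A)$, and hence of
$\g$, is $-2l$. As an $\mf{sl}_2$-module, $\mf s^{f_3}$ consists of one adjoint
module, $2(l-1)$ copies of $\C^2$ and trivial summands. So the level of $\mf{sl}_2$
is $-l-1$ in $V$, and $-l-\frac12$ in $W$.
\end{proof}

\begin{lem}\label{lem:cond2}
$W$ satisfies Hypothesis \ref{hyp:2}$(2)$.
\end{lem}

\begin{proof}
The character of $W$ is invariant under the Weyl group of $\g$. We may therefore
replace $\theta$ by the root $\alpha=\epsilon_1-\epsilon_2$ of $\mf{sl}(C)$, taken
with respect to a basis $v_1,\dots,v_{l-1}$ of $C$. Passing from weights to degrees
in the factor $\chi_\lambda(a_3q^{-x_3})$ replaces $x_3$ by $x_3+\alpha^\vee/2$. The
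eigenvalues of this element on $\C^{2l}$ are
\[
\begin{array}{c|ccccc}
\text{vectors}&v_1^+&v_j^+\ (j\ge3)&v_2^+,\ v_1^-,\ F&v_j^-\ (j\ge3)&v_2^-\\ \hline
\text{eigenvalue}&1&1/2&0&-1/2&-1
\end{array}
\]
Thus $\Delta$ is replaced by the linear function $\Delta'$ with
$\Delta'(\varpi_{l\pm1})=1$ and $\Delta'(\varpi_r)=1/2$ for all other $r$.

Among the generators counted by the $Z_{f_i}$ and their derivatives, only the
current $e_\alpha$ has degree $0$. Those of degree $1/2$ are currents, and all the
others have degree at least $1$. It follows that $(1-qe^\alpha)\ch V$ has finitely
many terms of each degree, that no degree is negative, and that its part of degree
$0$ is $1$.

The terms of degree $1/2$ come from $\lambda=0$ and from $\lambda=\varpi_r$ with
$r\ne l\pm1$. Those from $\lambda=0$ have conformal weight $1$. For $r\le l-2$, they
come from wedges of $v_1^+$ with $r-1$ of the vectors $v_j^+$, $j\ge3$. These lie
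in the top eigenspace of $x_3$, so the conformal weight is $\Delta_r=1$. The case
$r\ge l+2$ is dual. For $r=l$, they come from the wedge of $v_1^+$, all $v_j^+$ with
$j\ge3$, and two vectors of eigenvalue $0$. The six choices are as follows.
\begin{itemize}
\item $v_2^+\wedge F$ gives $q^{1/2}(z+z^{-1})$.
\item $v_2^+\wedge v_1^-$ and $\Lambda^2F$ give terms of conformal weight $1$.
\item $v_1^-\wedge F$ gives $q^{3/2}e^\alpha(z+z^{-1})$.
\end{itemize}
By Lemma \ref{lem:cond1}, the terms of degree $1/2$ and conformal weight $1$ add up
to $q\sum_{(\gamma|\alpha)=1}e^\gamma$, where $\gamma$ runs over the roots of $\g$.
Dividing by $\ch\B=1+q^{1/2}(z+z^{-1})+\cdots$ proves the lemma.
\end{proof}

The following count is carried out in Appendix \ref{app}. Here $\eta$ acts
diagonally on $V=\B\ot W$.

\begin{lem}\label{lem:count}
$\dim V_2^{\mf l'}=l+18$.
\end{lem}

We have
\[
V_2=\B_2\oplus(\B_1\ot W_1)\oplus(\B_{1/2}\ot W_{3/2})\oplus W_2 .
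\]
The space $\B_2=S^4\C^2\oplus(\C^2\ot\C^2)$ has $3$ independent
$\mf l'$-invariants, and $\B_1\ot W_1$ has $4$. By Lemmas \ref{lem:cond1},
\ref{lem:cond2} and \ref{lem:w}, the space $W_{3/2}$ contains $\g\ot\C^2$, so the
third summand has at least $2$. Therefore $\dim W_2^{\mf l'}\le l+9$, which is
Hypothesis \ref{hyp:2}(3). Theorem \ref{thm:char2} now yields the second
isomorphism in \eqref{eq:main}.

\begin{thm}\label{thm:rank2}
For $\g=E_6,E_7,E_8$ we have $V_{\g,2}\cong\B\ot\mathcal V^{(2)}_\g$.
\end{thm}

The proof does not use the operator product coefficients computed in \cite{BMPR}.
It also determines the character and the minimal reduction of their algebra.

\begin{cor}
With the Jordan types \eqref{eq:types}, the series \eqref{eq:char} equals
$\ch L_{-l}(\g)$ for $n=1$, and $\ch\B\cdot\ch\mathcal V^{(2)}_\g$ for $n=2$.
Moreover,
\[
H_{f_\theta}(\mathcal V^{(2)}_\g)\cong\B\ot L_{-l}(\g).
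\]
\end{cor}

\appendix
\section{Proof of Lemma \ref{lem:count}}\label{app}

We compute the multiplicity of the trivial $\mf l'$-module in the coefficient of
$q^2$ in \eqref{eq:char}. The center of $SL_{2l}$ lies in the maximal torus of
$GL(C)\times SL_2$. It acts trivially on the generators counted by $Z_{f_3}$. Hence
only weights $\lambda$ in the root lattice contribute. By Lemma \ref{lem:Delta},
those with $\Delta(\lambda)\le2$ are
\[
0,\qquad 2\varpi_l,\qquad 4\varpi_l,\qquad \varpi_r+\varpi_{2l-r}\quad(1\le r<l).
\]

\emph{The weight $\lambda=0$.} Each of $Z_{f_1}$ and $Z_{f_2}$ has no invariant in
weight $1$ and two invariants in weight $2$, as in the proof of Theorem
\ref{thm:rank1}. The currents in $Z_{f_3}$ form $\mf{gl}(C)\oplus\mf{sl}_2$. Their
symmetric square has $5$ invariants and their derivatives have $2$. The generators
of weight $2$ form $\mf{gl}(C)$ and give $1$. Since $c_0(q)=1-q^2+\cdots$, the
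contribution is $2+2+8-1=11$.

\emph{The weights with $\Delta(\lambda)=2$.} Only the leading coefficient matters.
It is $S^4\C^2$ for $\lambda=4\varpi_l$, and $M_r\ot M_r^*$ for
$\lambda=\varpi_r+\varpi_{2l-r}$. Each has one invariant, so these weights
contribute $l$ in total.

\emph{The weight $\lambda=2\varpi_l$.} Here $\Delta(\lambda)=1$, so we need the
terms one order beyond the leading one. The top eigenspaces of $x_1$ and $x_2$ are
trivial modules, and that of $x_3$ is $S^2\C^2$. The factors contribute as follows.
\begin{itemize}
\item We have $c_\lambda(q)=q^{(\lambda|\rho)}(1-q+\cdots)$, which gives $-1$.
\item The second eigenspaces of $x_1$ and $x_2$ are $A\ot A^*$ and $B\ot B^*$. They
give $1$ each. The currents in $Z_{f_1}$ and $Z_{f_2}$ give nothing.
\item The currents in $Z_{f_3}$ give $(\mf{gl}(C)\oplus\mf{sl}_2)\ot S^2\C^2$, which
has $4$ invariants.
\item The eigenspace of $x_3$ lying one below the top gives $2$.
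\end{itemize}
To check the last item, view $\chi_\lambda$ as the Schur function of shape $(2^l)$
on $C^+\oplus F\oplus C^-$. In this eigenspace, the numbers of boxes assigned to the
three summands are $(2l-4,4,0)$, $(2l-3,2,1)$ or $(2l-2,0,2)$. The center of
$\mf{gl}(C)$ acts trivially only in the middle case. There $C^+$ occupies the shape
$(2^{l-2},1)$, the space $C^-$ occupies the corner box, and $F$ occupies two boxes
in different rows and columns. The resulting module is $C^*\ot C\ot\C^2\ot\C^2$,
which has two invariants. So $\lambda=2\varpi_l$ contributes $-1+2+4+2=7$.

The total is $11+l+7=l+18$. \qed

\end{document}
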